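\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newenvironment{demo}[1]%
{\par\medskip\noindent{\em #1.}\enspace}%
{\hfill$\Box$\par\medskip}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\uu}{{\mathfrak u}}
\newcommand{\K}{{\cal K}}
\newcommand{\F}{{\cal F}}
\newcommand{\W}{{\cal W}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\la}{\lambda}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{Chern forms, Hilbert schemes, and pointwise positivity on
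hyperk\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Chern numbers and the signed Chern character numbers of a compact
hyperk\"ahler manifold are conjectured to be positive, and Beckmann and
Song expected this positivity to be pointwise and local. We show that it
is neither. For every $n\geq 2$ we find a Ricci-flat K\"ahler metric on
the Hilbert scheme of $n$ points on a K3 surface whose Gauss--Bonnet
integrand is negative somewhere. For $n\geq 3$ we do the same for the
form $\ch_4\wedge\omega^{2n-4}$. We also solve the local problem in all
dimensions: among the monomials in Chern classes or in signed Chern
characters, only the powers of $c_2$ are pointwise nonnegative for all
hyperk\"ahler metrics. The compact examples come from a formula for the
leading term of the Ricci-flat metric near the quotient of a torus by a
wreath product, which we prove without gluing.
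\end{abstract}

\section*{Introduction}

Nieper-Wisskirchen \cite{NW} computed the Chern numbers of the
generalized Kummer varieties of dimension at most $14$. They are all
positive, as are those computed in \cite{EGL} for Hilbert schemes of
points on K3 surfaces, and he asked whether this holds for every compact
irreducible hyperk\"ahler manifold. The question was stated as a
conjecture by Jiang \cite{Ji}. Oberdieck, Song and Voisin \cite{OSV}
added a companion question for the Chern character.

Let $Y$ be a hyperk\"ahler manifold of complex dimension $2n$ with
K\"ahler form $\omega$. Given a partition $\la$ of $k$, where
$1\le k\leq n$, we write $c_{2\la}=\prod_i c_{2\la_i}$ and
$\ch_{2\la}=\prod_i\ch_{2\la_i}$ for the Chern--Weil forms of the
metric. The expected inequalities say that the top degree forms
\begin{equation}\label{eq_forms}
 c_{2\la}\wedge\omega^{2n-2k},\qquad
 (-1)^k\ch_{2\la}\wedge\omega^{2n-2k}
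\end{equation}
have positive integrals when $Y$ is compact and irreducible. Beckmann and
Song \cite[Section 5]{BS} proposed a stronger statement: they expected
the positivity to hold pointwise and to be of a local nature. This would
reduce the whole problem to inequalities for a single curvature tensor.

There is evidence for such a statement. For $k=1$ both forms in
(\ref{eq_forms}) are positive multiples of the squared norm of the
curvature, cf.\ \cite{HS}. More recently Fu, Wang, Wang and Zheng
\cite[Proposition 2.3]{FWWZ} proved the pointwise inequality for all
signed Segre forms, in their work on the second Betti number of
hyperk\"ahler sixfolds.

In the present paper we show that the expectation of Beckmann and Song
fails, for Chern classes and for Chern characters, both locally and on
compact manifolds. Our results concern the forms (\ref{eq_forms}). We do
not decide the sign of their integrals.

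We first give a complete answer to the local problem
(Theorem~\ref{th_local}). Either form in (\ref{eq_forms}) is nonnegative
for all hyperk\"ahler metrics if and only if $\la=(1^k)$. The
counterexamples are built from two explicit families of curvature tensors
in real dimension $8$, by means of an operation which raises the
dimension. The outcome resembles that of the algebraic Hopf conjecture on
the Gauss--Bonnet integrand, which was disproved by Geroch \cite{G}.

A local example does not show that the bad curvature tensors occur on a
compact manifold, where the metric is given by Yau's theorem and is not
explicit. We therefore turn to the Hilbert scheme $S^{[n]}$ of a Kummer
surface $S$. It is a crepant resolution of the quotient of a flat torus
by the wreath product of $\{\pm1\}$ with $S_n$, cf.\ \cite{W}. We
determine the leading term of the Ricci-flat metric on $S^{[n]}$, away
from the exceptional divisors, as the K\"ahler class tends to the flat
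one (Theorem~\ref{th_limit}). Its potential is a sum of Green functions.
For $n=1$ this degeneration is the classical Kummer construction, see
\cite{D}, and the leading term was computed by Kachru, Tripathy and Zimet
\cite{KTZ}. For $n\geq2$ the singularities are not isolated, and a gluing
construction would call for the QALE metrics of Joyce \cite{Jo}. We argue
instead that the Laplacian of the potential defines a positive measure,
and that a local lower bound for this measure already accounts for its
total mass.

We then choose the torus, the K\"ahler class and the point so that the
leading term of the curvature has the wrong sign. This gives Ricci-flat
metrics on $S^{[n]}$ whose Gauss--Bonnet integrand $c_{2n}$ is somewhere
negative, for all $n\geq2$ (Theorem~\ref{th_euler}). It also gives
metrics for which $\ch_4\wedge\omega^{2n-4}$ is somewhere negative, for
all $n\geq3$ (Theorem~\ref{th_ch}).

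The paper is organized as follows. In Sect.~\ref{sect_curv} we express
the forms (\ref{eq_forms}) through a pairing of polynomials. In
Sect.~\ref{sect_local} we solve the local problem. In
Sect.~\ref{sect_metric} we find the leading term of the Ricci-flat metric
on the Hilbert scheme. In Sect.~\ref{sect_compact} we construct the
compact examples.

\section{Curvature tensors and Chern forms}\label{sect_curv}

In this section we fix the notation and translate the signs of the forms
(\ref{eq_forms}) into algebra.

\subsection{The curvature tensors}

Let $V=\HH^n$ be the space of column vectors, with its Euclidean metric
$g$. We regard $V$ as a complex vector space of dimension $2n$ through
right multiplication by a unit imaginary quaternion $\iota$. The Lie
algebra $\g_n={\mathfrak{sp}}(n)$ of skew-Hermitian quaternionic matrices
acts on $V$ from the left, and $\tr$ and $\det$ refer to this complex
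representation. We give $\g_n$ the inner product
$\langle X,X'\rangle=-\frac12\tr XX'$, so that $|X|^2=\sum|X_{ij}|^2$.
The matrices with complex entries form the subalgebra $\uu(n)$.

The eigenvalues of $X\in\g_n$ are $\pm\sqrt{-y_1},\ldots,\pm\sqrt{-y_n}$
with $y_j\geq0$. We regard the elementary symmetric functions $e_k$ and
the power sums $p_k$ of the $y_j$ as polynomials of degree $2k$ on
$\g_n$. Thus
\[
 \det(1-sX)=\sum_k e_k(X)s^{2k},\qquad e_1=p_1=|X|^2,\qquad e_n=\det X .
\]
As usual $e_\la=\prod e_{\la_i}$ and $p_\la=\prod p_{\la_i}$.

Put $\omega_X(v,v')=g(Xv,v')$, and let $\Pi$ be the $\g_n$-valued
$2$-form on $V$ defined by $\langle X,\Pi\rangle=\omega_X$. The curvature
form of a hyperk\"ahler metric at a point is $\Theta=R(\Pi)$, where $R$
is a symmetric endomorphism of $\g_n$. The complex symplectic form
identifies $\g_n\otimes\C$ with the quadratic forms on $V$. The Bianchi
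identity then says that $R$ is given by contraction with a quartic form
on $V$, cf.\ \cite{S}. We denote by $\K_n$ the real vector space of such
$R$. Contraction with the square of the quadratic form of $\xi\in\g_n$
gives, up to a constant, the first of the following elements of $\K_n$;
the second is its polarization:
\begin{align*}
 R_\xi(X)&=\langle\xi,X\rangle\xi-\xi X\xi,\\
 R_{\xi,\eta}(X)&=\langle\xi,X\rangle\eta+\langle\eta,X\rangle\xi
   -\xi X\eta-\eta X\xi .
\end{align*}
For $n=1$ we have $\g_1=\im\HH=\R^3$, and $\K_1$ is the space $\W$ of
traceless symmetric $3\times3$ matrices. The element $R_i$ of $\K_1$ is
$D=\diag(2,-1,-1)$.

Let $\K_n^0\subset\K_n$ be the subspace fixed by the center of $U(n)$. It
contains $R_\xi$ and $R_{\xi,\eta}$ for $\xi,\eta\in\uu(n)$. We use the
theorem of Feix \cite{F} and Kaledin \cite{K}: a real analytic K\"ahler
metric on $M$ extends to a hyperk\"ahler metric on a neighborhood of the
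zero section of $T^*M$, compatible with the canonical holomorphic
symplectic structure and invariant under the rotation of the fibers.

\begin{lemma}\label{lem_real}
Every $R\in\K_n^0$ is the curvature of a hyperk\"ahler metric at some
point.
\end{lemma}

\begin{demo}{Proof}
Take $\iota=i$ and write $V=\C^n\oplus j\C^n$. The quartic form of an
element of $\K_n^0$ has bidegree $(2,2)$, so it amounts to a Hermitian
form on $S^2\C^n$. Hence restriction to $\C^n$ identifies $\K^0_n$ with
the space of K\"ahler curvature tensors on $\C^n$. Each of these occurs
at the origin for a K\"ahler potential of the form $|z|^2$ plus a
quartic. Apply the theorem of Feix and Kaledin to this potential.

The rotation of the fibers acts on the tangent space at the origin by
$v\mapsto e^{-i\theta}ve^{i\theta}$. Right multiplications fix every
element of $\K_n$, so the curvature at the origin lies in $\K_n^0$. It
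has the prescribed restriction to $\C^n$ because the zero section is
totally geodesic.
\end{demo}

\subsection{A pairing of polynomials}

For polynomials on a Euclidean space we use the Fischer pairing
$[P,Q]=(P(\partial)Q)(0)$. Monomials in orthonormal coordinates are
orthogonal for this pairing, and $[x^\alpha,x^\alpha]=\alpha!$. For $P$
homogeneous of degree $d$ we have
\begin{equation}\label{eq_fischer}
 [P,FQ]=[F(\partial)P,Q],\qquad
 [P,\langle\xi,\cdot\rangle^d]=d!\,P(\xi).
\end{equation}
Moreover $[P\circ R,Q]=[P,Q\circ R]$ for symmetric $R$. If $Q$ factors
through the orthogonal projection to a subspace, then $[P,Q]$ may be
computed on that subspace.

\begin{lemma}\label{lem_pair}
Let $R\in\K_n$, and let $P$ be a homogeneous polynomial of degree
$2k\leq 2n$ on $\g_n$. Then
\[
 P(\Theta)\wedge\omega^{2n-2k}=(-1)^k(2n-2k)!\,[P,e_k\circ R]\,\vol .
\]
\end{lemma}

\begin{demo}{Proof}
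The form $\omega_X$ has type $(1,1)$ and eigenvalues $\pm\sqrt{y_j}$
with respect to $\omega$. Therefore
\begin{equation}\label{eq_wedge}
 \omega_X^{2k}\wedge\omega^{2n-2k}=(-1)^k(2k)!\,(2n-2k)!\,e_k(X)\vol .
\end{equation}
For $P=\langle\xi,\cdot\rangle^{2k}$ we have
$P(\Theta)=\omega_{R\xi}^{2k}$, and the lemma follows from
(\ref{eq_fischer}) and (\ref{eq_wedge}). Such powers span the polynomials
of degree $2k$.
\end{demo}

The Chern--Weil forms are
\[
 c_{2k}=\frac{(-1)^k}{(2\pi)^{2k}}\,e_k(\Theta),\qquad
 \ch_{2k}=\frac{2}{(2k)!\,(2\pi)^{2k}}\,p_k(\Theta).
\]
We obtain the following corollary.

\begin{corollary}\label{cor_sign}
At a point with curvature $R$, the two forms in (\ref{eq_forms}) are
positive multiples of $[e_\la,e_k\circ R]\vol$ and
$[p_\la,e_k\circ R]\vol$ respectively.
\end{corollary}

\section{The local problem}\label{sect_local}

In this section we find all partitions for which the forms
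(\ref{eq_forms}) are always nonnegative. The metrics are not assumed to
be complete.

\subsection{A cone of polynomials}

Let $\F_n$ be the closure of the set of polynomials $c\det R(X)$ on
$\g_n$, where $c\geq0$ and $R\in\K_n^0$. We regard a polynomial on a
diagonal block of $\g_n$ as a polynomial on $\g_n$ by orthogonal
projection.

\begin{lemma}\label{lem_cone}
Let $F\in\F_m$.
\begin{enumerate}
\item If $F'\in\F_{m'}$, then the product of $F$ and $F'$, taken on
complementary diagonal blocks, lies in $\F_{m+m'}$.
\item If $\xi\in\uu(m)$, then $F\cdot\langle\xi,\cdot\rangle^2$ lies in
$\F_{m+1}$.
\end{enumerate}
\end{lemma}

\begin{demo}{Proof}
The first part follows by taking direct sums. For the second we may
assume that $F=\det R$. Put $\eta=\diag(0,\ldots,0,i)$ and
$R_\delta=R+\delta R_{\xi,\eta}\in\K^0_{m+1}$. If $X'$ is the upper left
block of $X\in\g_{m+1}$, then
\[
 R_\delta(X)=\begin{pmatrix}R(X')+O(\delta)&O(\delta)\\
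 O(\delta)&\delta\langle\xi,X'\rangle\, i\end{pmatrix}.
\]
Dividing the last row by $\delta$, we see that
$\delta^{-2}\det R_\delta(X)$ tends to $F(X')\langle\xi,X'\rangle^2$ as
$\delta\to0$.
\end{demo}

Let $u=(u_1,u_2,u_3)\in\im\HH$ be the first diagonal entry of $X$. By
Lemma~\ref{lem_cone} the polynomial
\[
 L_m=|Du|^2u_1^{2m-2}
\]
lies in $\F_m$. Both $L_m$ and $|u|^{2m}$ have nonnegative coefficients
and contain $u_1^{2m}$, so
\begin{equation}\label{eq_L}
 [p_m,L_m]=[\,|u|^{2m},L_m]>0 .
\end{equation}

\subsection{Monomials in the Chern character}

\begin{proposition}\label{prop_ch}
For every partition $\la\neq(1^k)$ of $k$ there exists $F\in\F_k$ with
$[p_\la,F]<0$.
\end{proposition}

\begin{demo}{Proof}
We first treat $\la=(k)$, where $k\geq2$. Consider
\[
 \xi=\begin{pmatrix}i&0\\0&-i\end{pmatrix},\qquad
 \eta=\begin{pmatrix}0&1\\-1&0\end{pmatrix}
\]
in $\uu(2)$. They anticommute and have square $-1$. Put $R=R_\xi$,
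$F_0=\det R$, $\mu=\omega_\xi$ and $\nu=\omega_\eta$. We apply
Lemma~\ref{lem_pair} to the quartic term of the Taylor expansion of $p_k$
at $-\eta$. It shows that the part of degree $8$ of the form
$p_k(\Theta-\eta)$ on $\HH^2$ is $(F_0(\partial)p_k)(\eta)\vol$.

We have $\Theta-\eta=\xi(M+\Pi)\xi^{-1}$, where $M=\mu\xi+\eta$ and
$M^2=-(1+\mu^2)$. Let $\psi=dx/\sqrt2$, where $x$ is the column of
quaternionic coordinates. Then
\[
 \Pi=-\psi\psi^*,\qquad \psi^*X\psi=-\omega_X\quad(X\in\g_2),\qquad
 \psi^*\psi=i\omega_1+j\omega_2+k\omega_3,
\]
where in the last formula $i,j,k$ are the quaternion units and the
$\omega_a$ are the three K\"ahler forms. Set
$\kappa=\omega_1^2+\omega_2^2+\omega_3^2$ and $q=1+s^2(1+\mu^2)$. Then
$(1-sM)^{-1}=(1+sM)/q$ and $\det(1-sM)=q^2$.

For matrices $\alpha,\beta$ of $1$-forms we have
$\tr(\alpha\beta)^r=-\tr(\beta\alpha)^r$, and hence
$\det(1+\alpha\beta)=\det(1+\beta\alpha)^{-1}$. Viewing quaternions as
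complex $2\times2$ matrices, we obtain
\[
 \det(1-s(M+\Pi))
 =\frac{\det(1-sM)}{\det(1+s\psi^*(1-sM)^{-1}\psi)}
 =\frac{q^4}{(1+s^2(1-\nu))^2+s^2\kappa}.
\]
Now $\log\det(1-sX)=\sum(-1)^{k-1}p_k(X)s^{2k}/k$ and $\kappa^3=0$. It
follows that
\begin{align*}
 p_k(\Theta-\eta)={}&4(1+\mu^2)^k-2(1-\nu)^k-k^2\kappa(1-\nu)^{k-1}\\
 &-\tfrac1{12}k^2(k^2-1)\kappa^2(1-\nu)^{k-2}.
\end{align*}
By (\ref{eq_wedge}) we have $\mu^4=\nu^4=24\vol$ and
$\nu^2\kappa=-24\vol$. Also $\omega_a^4=24\vol$ and
$\omega_a^2\omega_b^2=8\vol$ for $a\neq b$, so $\kappa^2=120\vol$. Thus
\begin{align*}
 (F_0(\partial)p_k)(\eta)
 &=96\binom k2-48\binom k4+24k^2\binom{k-1}2-10k^2(k^2-1)\\
 &=-12\,k(k-1)(2k-3).
\end{align*}
This is negative. By (\ref{eq_fischer}) and Lemma~\ref{lem_cone} we may
take $F=F_0\cdot\langle\eta,\cdot\rangle^{2k-4}$.

For general $\la$ we have $\la_1\geq2$. Choose $F_1\in\F_{\la_1}$ with
$[p_{\la_1},F_1]<0$, put $F_i=L_{\la_i}$ for $i\geq2$, and let $F$ be the
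product of the $F_i$ on diagonal blocks of sizes $\la_i$. On block
diagonal matrices a power sum is the sum of the power sums of the blocks.
A term of $p_\la$ can pair nontrivially with $F$ only if each block
receives exactly one factor. Hence $[p_\la,F]$ is a positive multiple of
$\prod[p_{\la_i},F_i]$, which is negative by (\ref{eq_L}).
\end{demo}

\subsection{Monomials in the Chern classes}

\begin{proposition}\label{prop_c}
For every partition $\la\neq(1^k)$ of $k$ there exists $F\in\F_k$ with
$[e_\la,F]<0$.
\end{proposition}

\begin{demo}{Proof}
Let $\la$ have $l$ parts, and let $\la^-$ be obtained by subtracting $1$
from each of them. On $\g_1\oplus\g_{k-l}$ we have
$e_\la=\prod(e_{\la_i}+|u|^2e_{\la_i-1})$. Hence
\[
 [e_\la,L_lF']=[\,|u|^{2l},L_l]\,[e_{\la^-},F'],\qquad F'\in\F_{k-l}.
\]
By (\ref{eq_L}) and induction we may therefore assume that
$\la=(2^b1^r)$ with $b\geq1$.

We write the elements of $\g_2$ as
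$X=\left(\begin{smallmatrix}u&z\\-\bar z&v\end{smallmatrix}\right)$, with
$u,v\in\im\HH$ and $z\in\HH$. Then
\begin{equation}\label{eq_e2}
 e_1=|u|^2+|v|^2+2|z|^2,\qquad
 e_2=|u|^2|v|^2-2\langle v,\bar zuz\rangle+|z|^4 .
\end{equation}
Put $\eta_1=\diag(i,0)$ and $\eta_2=\diag(0,i)$.

Suppose that $b\geq2$. Let $F_0=|Du|^2|Dv|^2\in\F_2$ and
$Q=F_0(\partial)e_\la$. On the subspace $z=0$ the polynomial $e_\la$ is a
positive combination of the $|u|^{2\alpha}|v|^{2\beta}$ with
$\alpha,\beta\geq2$. Thus $Q$ vanishes at $\eta_1$ and $\eta_2$ and is
positive at their midpoint. So there is a point $\xi$ on the segment
between them at which the second derivative of $Q$ in the direction
$\eta_1-\eta_2$ is negative. By (\ref{eq_fischer}) we may take
$F=F_0\cdot\langle\eta_1-\eta_2,\cdot\rangle^2
\langle\xi,\cdot\rangle^{2k-6}$.

Suppose now that $b=1$. Let
$R=sR_{\eta_1}+s^{-1}tR_{\eta_2}+R_{\eta_1,\eta_2}$ with $s>0$ and
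$t\in\R$. It acts by
\[
 (u,v,z)\longmapsto(sDu+v_1i,\ s^{-1}tDv+u_1i,\ -izi).
\]
We take $F=u_1^{2r}\det R\in\F_k$. Give $u,z,v$ the weights $0,1,2$. The
part of weight $d$ of $\det R$ is proportional to $s^{(4-d)/2}$. All
terms of $e_2e_1^r$ have weight at least $4$, and its part of weight $4$
is $e_2|u|^{2r}$. Hence
\begin{equation}\label{eq_lim}
 \lim_{s\to\infty}[e_2e_1^r,F]
 =(2r)!\,\bigl(F_4(\partial)(e_2|u|^{2r})\bigr)(\eta_1),
\end{equation}
where $F_4$ is the part of weight $4$ of $\det R$.

Write $\langle v,\bar zuz\rangle=\sum v_a\rho_{ac}(z)u_c$, and put
$(m_1,m_2,m_3)=(2,1,1)$. Conjugation by $i$ acts on $\im\HH$ as
$\diag(1,-1,-1)$, so (\ref{eq_e2}) gives
\begin{align*}
 F_4={}&t^2|Du|^2|Dv|^2+(1+16t)u_1^2v_1^2\\
 &-2\sum_{a,c}(tm_am_c+\delta_{a1}\delta_{c1})\,v_a\rho_{ac}(z)u_c+|z|^4 .
\end{align*}
The coordinates of $\sqrt2z$ are orthonormal. The nine quadratic forms
$\rho_{ac}$ are mutually orthogonal, $[\rho_{ac},\rho_{ac}]=2$, and
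$[\,|z|^4,|z|^4]=12$. At $u=(1,0,0)$ the Jacobian of $|u|^{2r}u$ is
$\diag(2r+1,1,1)$, and the Hessian of $|u|^{2r+2}$ is $2r+2$ times this
matrix. Taking the four terms of $F_4$ in order, we find that
(\ref{eq_lim}) is $(2r)!$ times
\[
 48(r+1)(4r+3)t^2+4(r+1)(2r+1)(1+16t)+8\bigl(16(r+1)t+2r+1\bigr)+12 .
\]
At $t=-1/3$ this equals $-\frac43(10r^2+31r+18)$, which is negative.
\end{demo}

\begin{theorem}\label{th_local}
Let $\la$ be a partition of $k$, where $1\leq k\leq n$. The following
are equivalent.
\begin{enumerate}
\item $c_{2\la}\wedge\omega^{2n-2k}\geq0$ for every hyperk\"ahler metric
in complex dimension $2n$.
\item $(-1)^k\ch_{2\la}\wedge\omega^{2n-2k}\geq0$ for every hyperk\"ahler
metric in complex dimension $2n$.
\item $\la=(1^k)$.
\end{enumerate}
\end{theorem}

\begin{demo}{Proof}
The polynomial $e_1^k=p_1^k=|X|^{2k}$ is a positive multiple of the
average of $\langle\xi,X\rangle^{2k}$ over the unit sphere of $\g_n$. So
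$[e_1^k,e_k\circ R]$ is a positive multiple of the average of
$e_k(R\xi)$, which is nonnegative. (This averaging is close to the
argument for Segre forms in \cite{FWWZ}.)

If $\la\neq(1^k)$, then Proposition~\ref{prop_c} gives $R\in\K_k^0$ with
$[e_\la,\det R]<0$. Its extension by zero lies in $\K_n^0$ and satisfies
$e_k\circ(R\oplus0)=\det R$. By Lemma~\ref{lem_real} and
Corollary~\ref{cor_sign} the first statement fails. The second fails in
the same way by Proposition~\ref{prop_ch}.
\end{demo}

\section{Ricci-flat metrics on Hilbert schemes}\label{sect_metric}

In this section we compute the leading term of the Ricci-flat metric on
the Hilbert scheme of a Kummer surface near its flat limit.

\subsection{A resolution of a torus quotient}

Let $A=\C^2/\Lambda$ be an abelian surface such that the flat form
$\ddb|x|^2$ represents an ample real class. Let $S\to A/\{\pm1\}$ be the
minimal resolution. The Hilbert scheme $Y=S^{[n]}$ is an irreducible
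holomorphic symplectic manifold of dimension $N=2n$ \cite{B}. By Yau's
theorem \cite{Y} each K\"ahler class on $Y$ contains a unique Ricci-flat
metric, and this metric is hyperk\"ahler.

The wreath product $\Gamma_n=\{\pm1\}^n\rtimes S_n$ acts on $A^n$. As in
\cite[Proposition~1]{W}, composing the Hilbert--Chow morphism with the
map of symmetric products gives a crepant resolution
\[
 \tau:Y\longrightarrow S^n/S_n\longrightarrow A^n/\Gamma_n .
\]
The action is free outside the union $Z$ of the {\em mirrors}
\[
 \{x_i=p\}\quad(p\in A[2]),\qquad \{x_i\pm x_j=0\}\quad(i<j).
\]
Let $E_p$ be the exceptional divisor over the mirrors $\{x_i=p\}$, and
let $E$ be the one over the mirrors $\{x_i\pm x_j=0\}$. Over a point
which lies on exactly one mirror, $\tau$ is locally the product of
$\C^{N-2}$ with the minimal resolution of $\C^2/\{\pm1\}$.

We call positive numbers $\nu_p,\nu$ {\em admissible} if
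$-(\sum\nu_pE_p+\nu E)$ is $\tau$-ample. The divisor $-\sum\nu_pE_p$
comes from a relatively ample divisor for the second map above, and $-E$
is relatively ample for the first. Hence the numbers are admissible
whenever $\nu$ is small enough. By convexity of the relative ample cone,
the bound on $\nu$ is locally uniform in $(\nu_p)$.

Fix admissible numbers. For a mirror $H$ we write $\nu_H$ for the
corresponding $\nu_p$ or $\nu$. Let $\omega_0=\ddb|x|^2$ on $A^n$, and
let $\alpha_0$ be the class it induces on $Y$. For small $t>0$ the class
\[
 \alpha_t=\alpha_0-\pi t\Bigl(\sum_p\nu_pE_p+\nu E\Bigr)
\]
is ample. We denote by $\omega_t$ its Ricci-flat K\"ahler form, and also
the lift of this form to $A^n\setminus Z$.

We need the following theorem of Tosatti \cite{T}, see also \cite{CT}.
Suppose that ample real classes on a projective Calabi--Yau manifold
tend to a nef and big class $\alpha_0$. Then their Ricci-flat metrics
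converge smoothly on compact subsets of the complement of the null locus
of $\alpha_0$. The null locus is the union of the positive dimensional
subvarieties on which $\alpha_0$ has volume zero. In our case it lies in
the exceptional locus of $\tau$.

\subsection{The leading term of the metric}

We write $\Delta=\sum\partial_j\bar\partial_j$ and use Lebesgue measure.
Let $G$ be a Green function on $A$, normalized by
$\Delta G=-\pi^2\delta_0+\mbox{const}$. Then $G-|x|^{-2}$ is smooth near
the origin. Put $a_p=\nu_p^2/2$ and $b=\nu^2$.

\begin{theorem}\label{th_limit}
As $t\to0$, the forms $t^{-2}(\omega_t-\omega_0)$ converge smoothly on
compact subsets of $A^n\setminus Z$ to $\ddb\psi$, where
\[
 \psi=-\sum_{i,p}a_pG(x_i-p)
      -b\sum_{i<j}\bigl(G(x_i+x_j)+G(x_i-x_j)\bigr).
\]
\end{theorem}

\begin{demo}{Proof}
The form $\omega_0$ induces a closed positive current on $Y$ with
continuous local potentials. By the $\partial\bar\partial$-lemma and the
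Poincar\'e--Lelong formula we can write $\omega_t=\omega_0+\ddb\varphi_t$
on $A^n\setminus Z$, with $\varphi_t$ bounded above. Near a point lying
on a single mirror $H$, let $z\in\C^2$ be a unitary normal coordinate. A
local equation of the exceptional divisor has absolute value comparable
to $|z|^2$. So for fixed $t$ we have
\begin{equation}\label{eq_lelong}
 \varphi_t=t\nu_H\log|z|^2+O(1).
\end{equation}
The function $\varphi_t$ extends to an $\omega_0$-plurisubharmonic
function on $A^n$, and its Laplacian has no mass on $Z$, which has
codimension $2$. We normalize it by $\int\varphi_t=0$.

Since $\tau$ is crepant, Ricci-flatness says that
\begin{equation}\label{eq_MA}
 \det(\delta_{jk}+\partial_j\bar\partial_k\varphi_t)=c_t,
 \qquad c_t=\alpha_t^N/\alpha_0^N .
\end{equation}
We expand $c_t$. For distinct exceptional divisors $E',E''$ we have
$E'\alpha_0^{N-1}=0$ and $E'E''\alpha_0^{N-2}=0$, by the dimensions of
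their images. The divisor $E'$ has degree $-2$ on its general fiber, and
a general point of $\tau(E')$ has $|\Gamma_n|/2$ preimages in $A^n$.
Hence
\[
 \alpha_0^N=\frac{2^NN!}{|\Gamma_n|}\vol(A^n),\qquad
 E'^2\alpha_0^{N-2}=-\frac{2^N(N-2)!}{|\Gamma_n|}\sum\vol(H),
\]
where the sum runs over the mirrors belonging to $E'$. If we put
$\gamma_t=N(1-c_t^{1/N})$, it follows that
\begin{equation}\label{eq_mass}
 \gamma_t\vol(A^n)=\frac{\pi^2t^2}2\sum_H\nu_H^2\vol(H)+O(t^3).
\end{equation}

By (\ref{eq_MA}) and the inequality of arithmetic and geometric means,
\[
 \mu_t=\Delta\varphi_t+\gamma_t
\]
is a nonnegative measure. Its total mass is given by (\ref{eq_mass}). In
particular $\|\varphi_t\|_{L^1}=O(t^2)$. Let $\mu$ be a weak limit of
$t^{-2}\mu_t$ along a sequence $t\to0$. We claim that
\begin{equation}\label{eq_claim}
 \mu=\frac{\pi^2}2\sum_H\nu_H^2\,\delta_H ,
\end{equation}
where $\delta_H$ is the volume measure of $H$. The two sides have the
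same total mass, so it suffices to prove the inequality $\geq$ near each
point lying on a single mirror $H$.

Take unitary coordinates $(z,w)\in\C^2\times\C^{N-2}$ near such a point,
with $H=\{z=0\}$. Let $\chi(w)\geq0$ be smooth, with small support and
integral $1$. We denote by a bar the average of a function over the
sphere $|z|^2=\rho$ and against $\chi$. For small $\rho>0$ put
\[
 m(\rho)=\rho+\rho\,\bar\varphi_t'(\rho),\qquad
 \theta(\rho)=\gamma_t+\overline{\Delta_w\varphi_t},\qquad
 J(\rho)=\int_0^\rho\theta(\sigma)\,\sigma\,d\sigma .
\]
The volume element of $\C^2$ is $\pi^2\rho\,d\rho$. Integrating by parts
in $w$ and using the $L^1$ bound, we get $J(\rho)=O(t^2)$. By
(\ref{eq_lelong}) and the mean value theorem in the variable $\log\rho$,
there is a sequence $\rho_j\to0$ with $m(\rho_j)\to t\nu_H$.

Let $g_1,g_2$ be the diagonal entries of the matrix in (\ref{eq_MA}) on
the unit vectors of $\C^2$ parallel and orthogonal to $z$. Then
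$\bar g_1=m'$ and $\bar g_2=m/\rho$. For every $h>0$ the inequality of
the means gives
\[
 hg_1+h^{-1}g_2+(N-2)+\Delta_w\varphi_t\geq N-\gamma_t .
\]
We take $h=M/\rho$, where $M=(\rho^2+t^2\nu_H^2)^{1/2}$. This is the
choice which gives equality for the Eguchi--Hanson metric. Since
$M'=\rho/M$, averaging and multiplying by $\rho$ yields
$(Mm)'\geq(2-\theta)\rho$. Integrating from $\rho_j$ and letting
$j\to\infty$, we obtain
\[
 Mm\geq M^2-J .
\]
On the other hand $\rho\,\bar\mu_t=(\rho(m-\rho))'+\rho\,\theta$.
Therefore, for fixed $\rho$,
\begin{align*}
 \int_{|z|^2\leq\rho}\chi\,\mu_t
 &=\pi^2\bigl(\rho(m-\rho)+J\bigr)\\
 &\geq\pi^2\bigl(\rho(M-\rho)+(1-\rho/M)J\bigr)
 =\frac{\pi^2}2\,t^2\nu_H^2+O(t^4).
\end{align*}
The region $|z|^2\leq\rho$ is closed, so this lower bound passes to the
weak limit. Letting $\rho\to0$ we get
$\int_H\chi\,d\mu\geq\pi^2\nu_H^2/2$. This proves (\ref{eq_claim}).

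Along each mirror $H$ the function $\psi$ has the singular part
$-\nu_H^2/(2|z|^2)$. Here we use that $|x_i\pm x_j|^2=2|z|^2$ for a
mirror $\{x_i\pm x_j=0\}$. So $\Delta\psi=\mu+\mbox{const}$, and
$t^{-2}\varphi_t$ tends to $\psi+\mbox{const}$ in the sense of
distributions.

Finally, by Tosatti's theorem $\omega_t$ converges smoothly on compact
subsets of $A^n\setminus Z$. The limit is $\omega_0$, since
$\varphi_t\to0$ in $L^1$. The logarithm of (\ref{eq_MA}) can be written
as
\[
 \sum a_t^{jk}\,\partial_j\bar\partial_k(t^{-2}\varphi_t)=t^{-2}\log c_t,
 \qquad
 (a_t^{jk})=\int_0^1(1+s\,\partial\bar\partial\varphi_t)^{-1}ds .
\]
The coefficients tend smoothly to $\delta_{jk}$, and the right side is a
bounded constant. Interior elliptic estimates and the $L^1$ bound now
control all derivatives of $t^{-2}\varphi_t$ on compact subsets of
$A^n\setminus Z$. Hence the convergence is smooth there.
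\end{demo}

\subsection{The leading term of the curvature}

An array $W_{ijkl}\in\W$ which is symmetric in its four indices
$1\le i,j,k,l\leq n$ defines an element of $\K_n$ by
\[
 R(X)_{ij}=\sum_{k,l}W_{ijkl}(\im X_{kl}).
\]
For a real symmetric $4$-tensor $T$ and $W\in\W$ we write $T\otimes W$
for the array $T_{ijkl}W$. We denote by $\epsilon_i$ the standard basis
of $\R^n$, and we give $\W$ the inner product
$\langle W,W'\rangle=\sum_{a,c}W_{ac}W'_{ac}$.

We identify $\C^2$ with $(\HH,\iota)$. For $x\neq0$, respectively
$x\notin\Lambda$, we put
\[
 n_x=x\iota x^{-1}\in\im\HH,\qquad
 w(x)=\frac{3n_xn_x^{T}-1}{|x|^6}\in\W,\qquad
 W(x)=\sum_{\la\in\Lambda}w(x-\la).
\]
The sum converges absolutely. For $x\in A^n\setminus Z$ we define
\begin{equation}\label{eq_R}
 R_x=\sum_{i,p}a_p\,\epsilon_i^4\otimes W(x_i-p)
 +b\sum_{i<j}\sum_\pm(\epsilon_i\pm\epsilon_j)^4\otimes W(x_i\pm x_j).
\end{equation}

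\begin{corollary}\label{cor_limit}
Let the parameters be admissible. If $[e_\la,e_k\circ R_x]<0$, then the
first form in (\ref{eq_forms}) for the metric $\omega_t$ is negative at
the point of $Y$ corresponding to $x$, for all small $t$. If
$[p_\la,e_k\circ R_x]<0$, the same holds for the second form.
\end{corollary}

\begin{demo}{Proof}
By Theorem~\ref{th_limit}, $t^{-2}$ times the curvature tensor of
$\omega_t$ tends to
$-\partial_j\bar\partial_k\partial_l\bar\partial_m\psi$. For a function
$f$ on an open subset of $\C^2$ with constant Laplacian, this tensor of
fourth derivatives is a Ricci-flat K\"ahler curvature tensor. It is thus
an element $W_f$ of $\K_1=\W$. By the chain rule the function
$f(\sum u_ix_i)$ gives $u^4\otimes W_f$, for $u\in\R^n$.

For $f=|x|^{-2}$ the matrix $W_f(x)$ is homogeneous of degree $-6$ and
$U(2)$-equivariant. The stabilizer of $x$ acts on $\im\HH$ by the
rotations about $n_x$, so $W_f$ is a constant multiple of $w$. The
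constant is nonzero, because $\partial_2^2\bar\partial_2^2f=4$ at
$(1,0)$. The fourth derivatives of $G$ are the periodizations of those of
$|x|^{-2}$, as one sees from their Fourier coefficients. So the limit
tensor is a nonzero real multiple of $R_x$. The forms (\ref{eq_forms})
have even degree in the curvature, and Corollary~\ref{cor_sign} applies.
\end{demo}

\section{Negative Chern forms on Hilbert schemes}\label{sect_compact}

In this section we choose the lattice, the parameters and the point in
(\ref{eq_R}) so that Corollary~\ref{cor_limit} applies.

\subsection{The Gauss--Bonnet integrand}

Put $\Phi(R)=[e_n,e_n\circ R]$. For an array $W_{ijkl}$ we write
$C_i=W_{iiii}$ and call the other entries {\em mixed}. If the mixed
entries vanish, then $\Phi=2^n\prod|C_i|^2$. The next lemma shows that
when one of the $C_i$ vanishes, the leading term of $\Phi$ is cubic in
the mixed entries.

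\begin{lemma}\label{lem_cubic}
There is a polynomial map $\Psi:\W\times\W\to\W$, linear in the first
argument and quadratic in the second, with the following properties.
\begin{enumerate}
\item If $C_2=0$, then up to terms of degree at least $4$ in the mixed
entries,
\[
 \Phi=2^{n-2}\sum_{j\neq2}\langle C_j,\Psi(W_{jj22},W_{j222})\rangle
 \prod_{l\neq2,j}|C_l|^2 .
\]
\item If $U,B\in\W$ are diagonal in the same orthonormal basis, then
\[
 \Psi(U,B)=32\,\bigl(|B|^2U-\langle U,B\rangle B\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{demo}{Proof}
For a real diagonal matrix $d$, the map $X\mapsto dXd$ is symmetric and
multiplies $e_n$ by $\prod d_i^4$. So replacing $W_{ijkl}$ by
$d_id_jd_kd_lW_{ijkl}$ multiplies $\Phi$ by $\prod d_i^8$. In other
words, each index occurs exactly $8$ times in each term of $\Phi$.

If $C_2=0$, a term therefore has at least three mixed factors. If it has
exactly three, the index $2$ occurs in them $3,3$ and $2$ times. Every
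other index occurs in the mixed factors a multiple of $4$ times, so the
four remaining indices are equal to a single $j$. Such terms can be read
off from a direct sum of one block with indices $j,2$ and $n-2$ blocks of
size one. Since $\Phi$ is multiplicative on direct sums, we obtain the
first part, with $\Psi$ defined by the case $n=2$.

The map $\Psi$ is equivariant under rotations of $\im\HH$. So for
diagonal $U$ and $B$ it takes a diagonal value, and we may compute with a
diagonal $C=C_1$. Let $W_{1122}=U$, $W_{1222}=B$ and
$W_{1112}=W_{2222}=0$. We may restrict (\ref{eq_e2}) to imaginary $z$.
Then $R$ sends $(u,v,z)$ to $(Cu+Uv,\,Uu+2Bz,\,2Uz+Bv)$, and
$\partial e_2/\partial u_a=2h_a$, where
\[
 h_a=u_a|v|^2-v_az_a^2+\sum_{c\neq a}(v_az_c^2-2v_cz_az_c).
\]
The part of $\Phi$ which is linear in $C$ is
$4\sum_aC_{aa}[h_a,h_a']$, where
\[
 h_a'=h_a(Uv,\,Uu+2Bz,\,2Uz+Bv).
\]
We write $U_a,B_a$ for the diagonal entries. The following table lists,
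for $c\neq a$, the monomials of $h_a$, their squared norms for the
pairing, and their coefficients.
\[
\begin{array}{c|c|c|c}
 \mbox{monomial}&\mbox{norm}^2&\mbox{in }h_a&\mbox{in }h_a'\\ \hline
 u_av_a^2&2&1&-U_aB_a^2\\
 u_av_c^2&2&1&U_aB_c^2\\
 v_az_a^2&1/2&-1&-4U_aB_a^2\\
 v_az_c^2&1/2&1&4U_aB_c^2-8U_cB_aB_c\\
 v_cz_az_c&1/4&-2&8U_cB_aB_c-8U_aB_c^2
\end{array}
\]
Summing, we find
\[
 [h_a,h_a']=8\sum_{c\neq a}(U_aB_c^2-U_cB_aB_c)
 =8\,\bigl(|B|^2U_a-\langle U,B\rangle B_a\bigr).
\]
This proves the second part.
\end{demo}

To arrange that $C_2=0$ in (\ref{eq_R}) we use the following torus. Let
${\cal O}\subset\HH$ be the ring of Hurwitz quaternions, and let
$\Lambda=2{\cal O}$ and $\iota=(i+j)/\sqrt2$. The flat K\"ahler form is
a multiple of an integral form, so $A=\HH/\Lambda$ is an abelian surface
of the required kind. We have $A[2]={\cal O}/2{\cal O}$.

\begin{lemma}\label{lem_span}
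For this torus, every element of $\W$ can be written as
$\sum_{p\neq0}a_pW(p)$, where $p$ runs over $A[2]\setminus\{0\}$ and all
$a_p>0$.
\end{lemma}

\begin{demo}{Proof}
The $24$ units of ${\cal O}$ act on $A$ by left multiplication and on
$\W$ through the tetrahedral group, and $W(x)$ is equivariant. The
diagonal and the off-diagonal matrices in $\W$ are nontrivial irreducible
real representations of this group, of dimensions $2$ and $3$. The
components of $w(1)=3\iota\iota^T-1$ in them have norms
$\frac12|w(1)|$ and $\frac{\sqrt3}2|w(1)|$.

For odd $m$ there are $24\sigma(m)$ Hurwitz quaternions of norm $m$,
where $\sigma(m)$ is the sum of the divisors of $m$. The only units
congruent to $1$ modulo $2{\cal O}$ are $\pm1$. So at most $2\sigma(m)$
elements of $1+2{\cal O}$ have norm $m$, and none has even norm. Hence
\[
 \frac{|W(1)-2w(1)|}{|2w(1)|}\leq
 \sum_{m\geq3\ {\rm odd}}\frac{\sigma(m)}{m^3}
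 =\frac{21}{32}\,\zeta(2)\zeta(3)-1<0.3 .
\]
Thus both components of $W(1)$ are nonzero. Its orbit therefore spans
$\W$ and has sum zero. Adding a large multiple of this relation to any
expression in which the remaining coefficients are positive proves the
lemma.
\end{demo}

\begin{theorem}\label{th_euler}
For every $n\geq2$ there exist a projective K3 surface $S$ and a
Ricci-flat K\"ahler metric on $S^{[n]}$ whose Gauss--Bonnet integrand
$c_{2n}$ is negative on a nonempty open set.
\end{theorem}

\begin{demo}{Proof}
We use the torus of Lemma~\ref{lem_span}. Let $\iota'$ be a unit
imaginary quaternion orthogonal to $\iota$, and put
\[
 y_1=\cos(\pi/8),\qquad y_2=\iota'\sin(\pi/8),\qquad
 y_\pm=y_1\pm y_2=e^{\pm\pi\iota'/8}.
\]
The vectors $n_{y_+},n_{y_-},\iota'$ form an orthonormal basis of
$\im\HH$. In this basis
\[
 U=w(y_+)+w(y_-)=\diag(1,1,-2),\quad B=w(y_+)-w(y_-)=\diag(3,-3,0),
\]
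so that $\Psi(U,B)=576\,U$. The vectors $n_{y_1}=\iota$ and
$n_{y_2}=-\iota$ are orthogonal to $\iota'$. Hence
\begin{equation}\label{eq_neg}
 \langle w(y_1)-w(y_2),\Psi(U,B)\rangle
 =1728\,\bigl(|y_1|^{-6}-|y_2|^{-6}\bigr)<0 .
\end{equation}

By Lemma~\ref{lem_span} we choose $a_p^0>0$, for $p\neq0$, with
$\sum a_p^0W(p)=-w(y_2)$. We then fix points
$x_3,\ldots,x_n\in A\setminus A[2]$, distinct up to sign, such that
$\sum_{p\neq0}a_p^0W(x_j-p)\neq0$. Points close to a nonzero $p$ have
this property. For small $\delta>0$ we put
\[
 x_1=\delta y_1,\qquad x_2=\delta y_2,\qquad a_0=\delta^6 .
\]

The entry $C_2$ of $R_x$ is an affine function of $(a_p)_{p\neq0}$, and
its linear part is surjective for small $\delta$. We can therefore solve
$C_2=0$ by positive numbers $a_p(\delta,b)$, for small $\delta$ and for
$b\geq0$ small in terms of $\delta$. The solution may be taken continuous
in $b$, with $a_p(\delta,0)\to a_p^0$ as $\delta\to0$.

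The mixed entries of $R_x$ are proportional to $b$. By
Lemma~\ref{lem_cubic}, $b^{-3}\Phi(R_x)$ tends as $b\to0$ to
\begin{equation}\label{eq_lead}
 2^{n-2}\sum_{j\neq2}\langle C_j,\Psi(U_j,B_j)\rangle
 \prod_{l\neq2,j}|C_l|^2 ,
\end{equation}
where the $C_j$ are evaluated at $b=0$, and
\[
 U_j=W(x_j+x_2)+W(x_j-x_2),\qquad B_j=W(x_j+x_2)-W(x_j-x_2).
\]
Now let $\delta\to0$. Then $C_1\to w(y_1)-w(y_2)$, $\delta^6U_1\to U$ and
$\delta^6B_1\to B$. For $j\geq3$ the matrices $U_j,B_j$ stay bounded and
$C_j$ has a nonzero limit. So the term $j=1$ of (\ref{eq_lead}) has order
$\delta^{-18}$ and is negative by (\ref{eq_neg}), while the other terms
are bounded.

Fix $\delta$ so that (\ref{eq_lead}) is negative. For small $b>0$ the
parameters are admissible and $\Phi(R_x)<0$. The theorem follows from
Corollary~\ref{cor_limit}.
\end{demo}

\begin{remark}\rm
The Euler characteristic of $S^{[n]}$ is positive, so the Gauss--Bonnet
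integrand of these metrics changes sign. This cannot happen for $n=1$, by
Theorem~\ref{th_local}.
\end{remark}

\subsection{The fourth Chern character}

For a real symmetric $4$-tensor $T$ we put
\[
 \sigma_1(T)=\sum_{a,b}\Bigl(\sum_{i,j,k}T_{aijk}T_{bijk}\Bigr)^2,\qquad
 \sigma_2(T)=\sum_{a,b,c,d}\Bigl(\sum_{i,j}T_{abij}T_{cdij}\Bigr)^2 .
\]
The second number is the trace of the fourth power of $T$ acting on
symmetric matrices.

\begin{lemma}\label{lem_p2}
There is a constant $c>0$ such that
\[
 [p_2,e_2\circ(T\otimes W)]=c\,|W|^4\bigl(\sigma_1(T)-\sigma_2(T)\bigr).
\]
\end{lemma}

\begin{demo}{Proof}
The left side is a rotation invariant quartic polynomial in $W\in\W$,
hence a multiple of $|W|^4$. So we may take $W=\diag(0,1,-1)$. Consider
the subspace of $\g_n$ of matrices $Zj$, with $Z$ complex and symmetric.
The operator $T\otimes W$ kills its orthogonal complement and sends $Zj$
to $T(\bar Z)j$. On this subspace
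\[
 p_1^2=\sum Z_{ab}Z_{cd}\bar Z_{ab}\bar Z_{cd},\qquad
 p_2=\sum Z_{ab}Z_{cd}\bar Z_{ad}\bar Z_{cb}.
\]
Up to a positive constant, the pairing of two polynomials of bidegree
$(2,2)$ is the full contraction of their symmetrized coefficient tensors.
In our case this is a contraction of four copies of $T$, two for the
factors $Z$ and two for the factors $\bar Z$. The polynomial $p_2$ joins
each copy of the first kind to each copy of the second kind by one index.
The polynomial $p_1^2$ joins them in two pairs by two indices each. Since
$T$ is symmetric, pairing $p_2$ with $p_1^2\circ T$ gives $\sigma_1(T)$,
and pairing it with $p_2\circ T$ gives $\sigma_2(T)$. It remains to use
$2e_2=p_1^2-p_2$.
\end{demo}

\begin{theorem}\label{th_ch}
For every $n\geq3$ there exist a projective K3 surface $S$ and a
Ricci-flat K\"ahler metric on $S^{[n]}$ such that
$\ch_4\wedge\omega^{2n-4}$ is negative on a nonempty open set.
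\end{theorem}

\begin{demo}{Proof}
Let $\zeta=e^{2\pi i/3}$ and $A_1=\C/\Z[\zeta]$. The function
$f(s)=\sum_{\la\in\Z[\zeta]}|s-\la|^{-6}$ on $A_1\setminus\{0\}$ is
invariant under the sixth roots of unity. The difference
$f(s)-f((1-\zeta)s)$ tends to $+\infty$ at the origin and to $-\infty$
at the other fixed points of $\zeta$. It therefore vanishes at some point
$s$ with $2s\neq0$ and $(1-\zeta)s\neq0$. The points $s_i=\zeta^is$,
$i=1,2,3$, then satisfy
\[
 f(s_i+s_j)=f(s_i-s_j)=f(s),\qquad i\neq j .
\]

Take $A=A_1\times\C/L\Z[i]$ with $L$ large. The complex manifold $A$ does
not depend on $L$, so we can fix $a_p=1$ and $b>0$ which are admissible
for all $L$. Put $x_i=(s_i,0)$ for $i\leq3$. For $i\geq4$ put
$x_i=(0,Lr_i)$, where the $r_i\in\C/\Z[i]$ are fixed, distinct up to
sign, and not $2$-torsion.

In (\ref{eq_R}), the terms $w(\cdot)$ whose argument has nonzero second
coordinate contribute $O(L^{-4})$ in total. On the first coordinate axis
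$w(x)=|x|^{-6}W_0$ for a fixed $W_0\neq0$. Hence $R_x$ tends to
$T\otimes W_0$ as $L\to\infty$. The nonzero entries of $T$ are, up to
permutation and for distinct $i,j\leq3$,
\[
 T_{iijj}=\beta=2bf(s),\qquad
 T_{iiii}=\alpha=2\beta+\sum_{p\in A_1[2]}f(s-p).
\]

We have $\sigma_1(T)=3(\alpha^2+6\beta^2)^2$. The nonzero eigenvalues of
$T$ on symmetric matrices are $\alpha+2\beta$, $\alpha-\beta$ and
$2\beta$, with multiplicities $1,2$ and $3$. Therefore
\begin{align*}
 \sigma_1(T)-\sigma_2(T)
 &=3(\alpha^2+6\beta^2)^2-(\alpha+2\beta)^4-2(\alpha-\beta)^4-48\beta^4\\
 &=6\beta^3(7\beta-4\alpha),
\end{align*}
which is negative because $\alpha>2\beta>0$. By Lemma~\ref{lem_p2} we
have $[p_2,e_2\circ R_x]<0$ for large $L$, and
Corollary~\ref{cor_limit} completes the proof.
\end{demo}

\begin{remark}\rm
Among the monomials excluded by Theorem~\ref{th_local}, we have found
compact examples for the top Chern form and, when $n\geq3$, for $\ch_4$.
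For the other monomials our examples are only local.
\end{remark}

\frenchspacing
\end{document}
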